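\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\begin{document}
\title{The Humphreys--Verma conjecture in rank two,\\ and in rank three in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it Abstract}. We prove that, in characteristic $2$, the projective indecomposable modules of all Frobenius kernels of $G_2$, $Sp_6$ and $Spin_7$ extend to the algebraic group. This completes the proof of the Humphreys--Verma conjecture in rank two. It also shows that this conjecture, for a given group and prime, does not imply Donkin's tilting module conjecture. The essential module is the homology of an explicit three-term complex built from the action of the Lie algebra. We deduce a Frobenius descent equivalence for the distribution algebras of these groups.

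\setcounter{section}{-1}
\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a simply connected semisimple $k$-group, and let $G_r$ be its $r$-th Frobenius kernel. Looking for an analogue of Berthelot's Frobenius descent \cite{Be}, Gros \cite{Gr} constructed a non-unital section of $Fr:\Dist(G)\to\Dist(G)$ for $G=SL_2$ and $p>2$. Gros and Kaneda extended it to all $G$ \cite{GK1} and described the resulting functor by means of the Steinberg module $\St$ \cite{GK2}. In that description, the functor exists because the projective $G_1$-module $\St\otimes\St$ carries an action of $G$.

The module $\St\otimes\St$ is usually decomposable, and it is usually not a projective generator. For a descent that loses no information and is as small as possible, one wants an action of $G$ on each indecomposable projective. This is the conjecture which goes back to Humphreys and Verma \cite{HV}:

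(HV) {\it Every projective indecomposable $G_r$-module is the restriction of a $G$-module.}

Our main result is the following.

{\bf Theorem} (cf. Theorem 2.3.2 and Corollary 2.3.3). {\it If $p=2$, then (HV) holds for $G_2$, $Sp_6$ and $Spin_7$, for all $r$. Consequently (HV) holds for all $G$ of rank at most $2$ in every characteristic, and for all $G$ of rank at most $3$ in characteristic $2$.}

Let $h$ be the Coxeter number. The conjecture was proved for $p\geq 3h-3$ by Ballard \cite{Ba}, for $p\geq 2h-2$ by Jantzen \cite{J1}, and for $p\geq 2h-4$ by Bendel, Nakano, Pillen and Sobaje \cite{III}. In these cases the extension is a tilting module, and Donkin conjectured that this is always so \cite{Do}. Donkin's conjecture holds in types $A_1$, $A_2$, $A_3$, $B_2$ for all $p$, and in type $G_2$ for $p\neq2$ \cite{I,III}. It fails in characteristic $2$ for $G_2$ \cite{CE} and for $Spin_7$ \cite{II}.

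These counterexamples left (HV) undecided; see \cite{Ben}. In \cite[\S4]{IV} it is noted that the two conjectures are equivalent for any group for which Jantzen's question on $p$-filtrations has a positive answer. The theorem shows that they are not equivalent in general. As far as I know, it gives the first groups for which (HV) is proved although Donkin's conjecture fails. It does not decide (HV) for arbitrary $G$.

The main point is the projective cover of the trivial module for $G_2$. Let $V$ be the simple module of dimension $6$. We construct a complex of $G_2$-modules, and in fact of $Sp_6$-modules,
$$\St\otimes V\ \xrightarrow{\ \iota\ }\ \St\otimes\St\ \xrightarrow{\ \pi\ }\ \St\otimes V,$$
with $\iota$ injective and $\pi$ surjective. Its homology is the required module, plus copies of $\St$. Thus the extension is a subquotient of $\St\otimes\St$, although by \cite{CE} it cannot be a direct summand.

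In Part 1 we collect what is needed on Frobenius kernels and on the three groups. This material is essentially known. In particular, the modules of Proposition 1.2.2 are studied in \cite{CE}, and the joint treatment of $G_2$, $C_3$, $B_3$ through special isogenies follows Dowd and Sin \cite{DS}. In Part 2 we construct the complex and prove the theorem. In Part 3 we compare the result with Donkin's conjecture and return to Frobenius descent.

\section{Reminders}

\subsection{Frobenius kernels}

Our general reference is \cite{J2}. Over a finite group scheme, projective and injective modules coincide, and the tensor product of such a module with any module is again injective. The simple $G_1$-modules are the restrictions of the simple $G$-modules $L(\lambda)$ with $\lambda$ restricted. The module $\St=L((p-1)\rho)$ is self-dual and projective over $G_1$. We identify $G/G_r$ with $G$.

Let $T\subset B$ be a maximal torus and the negative Borel subgroup, and let $X$ be the character group of $T$.

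{\bf Lemma 1.1.1} (cf. \cite{GK2}). {\it For every finite-dimensional $G$-module $M$,}
$$\dim\Hom_{G_1}(M,\St\otimes\St)=\sum_{\nu\in pX}\dim M_\nu .$$

{\it Proof}. By \cite[II.3.7, II.3.18]{J2}, we have $\St\simeq\ind_{B_1}^{G_1}((p-1)\rho)$ and $\St|_{B_1}\simeq\ind_{T_1}^{B_1}(-(p-1)\rho)$. The tensor identity and transitivity of induction give $\St\otimes\St\simeq\ind_{T_1}^{G_1}k$. Apply Frobenius reciprocity. \hfill$\square$

Let $K$ be an infinitesimal normal subgroup scheme of a semisimple group $G$. We call the pair $(G,K)$ {\it liftable} if every simple $K$-module and every injective indecomposable $K$-module extends to $G$. So (HV) says that $(G,G_r)$ is liftable. The next lemma is the usual passage from $G_1$ to $G_r$, in a form which also covers special isogenies.

{\bf Lemma 1.1.2}. {\it Let $K\subset K'$ be infinitesimal normal subgroup schemes of $G$. If $(G,K)$ and $(G/K,K'/K)$ are liftable, so is $(G,K')$.}

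{\it Proof}. Fix extensions to $G$ of the simple $K$-modules $L$ and of their injective hulls $Q(L)$. Likewise fix extensions to $G/K$ of the simple $K'/K$-modules $L'$ and of their injective hulls $Q(L')$.

Since $\End_K(L)=k$, every $K'$-submodule of $L\otimes L'$ has the form $L\otimes Y$, with $Y$ a submodule of $L'$. Hence $L\otimes L'$ is simple over $K'$. Conversely, let $M$ be a simple $K'$-module. Choose $L$ with $\Hom_K(L,M)\neq0$, and a simple submodule $L'$ of this $K'/K$-module. Evaluation gives $L\otimes L'\simeq M$. So all simple $K'$-modules extend to $G$.

For any finite-dimensional $K'$-module $M$,
$$\Hom_{K'}(M,Q(L)\otimes Q(L'))=\big(\Hom_K(M,Q(L))\otimes Q(L')\big)^{K'/K}.$$
This is exact in $M$, so $Q(L)\otimes Q(L')$ is injective over $K'$. Take $M=L_1\otimes L'_1$ simple. The $G$-module $\Hom_K(L_1,Q(L))$ is zero if $L_1\neq L$. It is one-dimensional, hence trivial, if $L_1=L$. So the displayed space is $k$ for $(L_1,L_1')=(L,L')$ and is zero otherwise. The $G$-module $Q(L)\otimes Q(L')$ therefore restricts to the injective hull of $L\otimes L'$. \hfill$\square$

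\subsection{The groups $G_2$, $Sp_6$ and $Spin_7$}

From here to the end of 3.1 we take $p=2$, unless stated otherwise. Write $H$ for the group of type $G_2$, so that $H_1$ is its first Frobenius kernel. The restricted simple $H$-modules are
$$k,\qquad V=L(\omega_1),\qquad \Lie H=L(\omega_2),\qquad \St,$$
of dimensions $1$, $6$, $14$, $64$. All are self-dual, and the weights of $V$ are the six short roots. The group $H$ preserves a nondegenerate alternating form $(\ ,\ )$ on $V$, which gives the classical embedding $H\subset Sp(V)=Sp_6$.

Choose a basis $(v_i)_{i\in I}$ of $V$, where $I=\{\pm1,\pm2,\pm3\}$, with $(v_i,v_j)=\delta_{i,-j}$. We regard $x\wedge y\in\Lambda^2V$ as the endomorphism
$$z\longmapsto (y,z)x+(x,z)y .$$
This identifies $\Lambda^2V$ equivariantly with
$$\fa=\{a\in\End V:\ (az,z)=0\text{ for all }z\}\ \subset\ \Lie Sp_6 .$$
By equivariance, the bracket is
\begin{equation}\label{br}
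[x\wedge y,\,z\wedge w]=(y,z)\,x\wedge w+(x,z)\,y\wedge w+(y,w)\,x\wedge z+(x,w)\,y\wedge z .
\end{equation}
The space $\fa$ has the invariant nondegenerate symmetric form
$$\langle x\wedge y,\,z\wedge w\rangle=(x,z)(y,w)+(x,w)(y,z).$$
The $v_i\wedge v_j$, indexed by the two-element subsets of $I$, form a basis, with dual basis $v_{-i}\wedge v_{-j}$.

Put $h_i=v_i\wedge v_{-i}$ for $i=1,2,3$. The element $h_1+h_2+h_3=\mathrm{id}_V$ is invariant. Let $\fn\subset\fa$ be its orthogonal. This is an $Sp_6$-submodule of dimension $14$, and $[\fa,\fa]\subset\fn$. It is spanned by the twelve short root vectors $v_i\wedge v_j$ ($i\neq\pm j$) and by $h_1+h_2$, $h_2+h_3$. By (\ref{br}), it is the Lie algebra generated by the short root vectors.

We shall use the special isogenies
$$\tau:Sp_6\to Spin_7,\qquad \tau':Spin_7\to Sp_6,$$
whose two composites are the Frobenius morphisms (\cite[\S11]{St}, \cite[\S7.1]{CGP}). Their kernels $N$ and $N'$ have height one, and their Lie algebras are generated by the short root vectors. Thus $\Lie N=\fn$, the orders of $N$ and $N'$ are $2^{14}$ and $2^7$, and
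\begin{equation}\label{tower}
(Sp_6)_1/N\simeq N',\qquad (Spin_7)_1/N'\simeq N .
\end{equation}
Pull-back by $\tau'$ sends the fundamental weights $\omega_1,\omega_2,\omega_3$ of $Sp_6$ to $\omega_1,\omega_2,2\omega_3$. By Steinberg's refined tensor product theorem \cite[\S11]{St}, the simple $N'$-modules are $k$ and the spin module $\Sigma=L(\omega_3)$, of dimension $8$.

{\bf Lemma 1.2.1}. {\it One has $H_1=N$ inside $Sp_6$.}

{\it Proof}. For $a,b\in\Lie Sp_6$ we have $([a,b]z,z)=2(az,bz)=0$, so $[a,b]\in\fa$. The second derived algebra of $\Lie Sp_6$ is therefore contained in $\fn$. Since $\Lie H$ is simple of dimension $14$, it equals $\fn$. A subgroup scheme of height one is determined by its Lie algebra. \hfill$\square$

The simple $N$-modules are thus $k,V,\fn,\St$. We write $Q(L)$ for their injective hulls.

{\bf Proposition 1.2.2}. {\it As $N$-modules,}
$$\St\otimes V\simeq Q(\fn),\qquad
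\St\otimes\St\simeq Q(k)\oplus Q(\fn)^{\oplus2}\oplus\St^{\oplus16},\qquad
\St\otimes\fn\simeq Q(V)\oplus\St^{\oplus2}.$$

{\it Proof}. All three modules are injective, so they are determined by their socles. For $H$, the lattice $X$ is the root lattice, and no root lies in $2X$. The weights of $\St$ are equidistributed among the four classes of $X/2X$. To see this, look at the factors of the two simple roots in $\operatorname{ch}\St=e^\rho\prod_{\alpha>0}(1+e^{-\alpha})$. The sum in Lemma 1.1.1 is therefore $1,0,2,16$ for $M=k,V,\fn,\St$. This gives the second formula.

Next, $\Hom_N(L,\St\otimes V)=\Hom_N(L\otimes V,\St)$ has dimension at most $6\dim L/64$. So it is zero for $L=k$ or $V$, and has dimension at most $1$ for $L=\fn$. For $L=\St$ it equals $\Hom_N(V,\St\otimes\St)=0$. This gives the first formula.

We now know that $\dim Q(\fn)=6\cdot64$ and $\dim Q(k)=36\cdot64$. The identity $\sum_L\dim L\cdot\dim Q(L)=2^{14}$ gives $\dim Q(V)=12\cdot 64$. Moreover
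$$\Hom_N(V,\St\otimes\fn)\simeq\Hom_N(\fn,\St\otimes V)\neq0,\qquad \dim\Hom_N(\St,\St\otimes\fn)=2 .$$
So $\St\otimes\fn$ contains $Q(V)\oplus\St^{\oplus2}$, and the dimensions agree. \hfill$\square$

\section{Lifting the projective modules}

\subsection{The projector and its properties}

We first realize $\St$ explicitly as an $Sp_6$-module. Give $\fa\otimes V$ the product of the forms on $\fa$ and $V$. Define $Sp_6$-linear maps
\begin{align*}
f&:\fa\otimes V\to\fa\otimes V, & f((x\wedge y)\otimes w)&=(y\wedge w)\otimes x+(x\wedge w)\otimes y,\\
m&:\fa\otimes V\to V, & m((x\wedge y)\otimes w)&=(y,w)x+(x,w)y,\\
m^*&:V\to\fa\otimes V, & m^*(w)&=\sum_{i\in I}(v_i\wedge w)\otimes v_{-i},
\end{align*}
and put
$$P=f+m^*m,\qquad S=P(\fa\otimes V).$$

{\bf Proposition 2.1.1}. {\it The map $P$ is a self-adjoint projector. The $Sp_6$-module $S$ restricts to the Steinberg module of $H$.}

{\it Proof}. The map $m^*$ is adjoint to $m$, because
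$$\langle m^*(w),(x\wedge y)\otimes z\rangle=\langle z\wedge w,x\wedge y\rangle=(w,\,m((x\wedge y)\otimes z)).$$
The pairing of $f((x\wedge y)\otimes w)$ with $(x'\wedge y')\otimes w'$ is the sum over the four matchings of $\{x,y,w\}$ with $\{x',y',w'\}$ in which $w$ is not matched with $w'$. So $f$ is self-adjoint.

Since $2=0$, the formulas give $f^2=f$ and $mf=m$. Taking adjoints gives $fm^*=m^*$. Also $mm^*(w)=w+6w=w$. Hence $m^*m$ is a projector of rank $6$ absorbed by $f$, and $P=f-m^*m$ is a self-adjoint projector.

The map $1+f$ is the multiplication $\Lambda^2V\otimes V\to\Lambda^3V$ followed by the comultiplication. It has rank $20$, so
$$\dim S=90-20-6=64 .$$
The two highest weights of $V$ for $H$ are $\omega_1$ and $\omega_2-\omega_1$. Let $x,y$ be corresponding weight vectors. Then $t=(x\wedge y)\otimes x$ has weight $\rho$, the highest weight of $\fa\otimes V$. We have $f(t)=t$ and $m(t)=0$, so $t\in S$. Thus $L(\rho)=\St$ is a composition factor of $S|_H$, and it has the same dimension. \hfill$\square$

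{\bf Lemma 2.1.2}. {\it One has}
$$P((h_1+h_2)\otimes v_{-1})=(v_3\wedge v_{-1})\otimes v_{-3}+(v_{-3}\wedge v_{-1})\otimes v_3\ \neq\ 0 .$$

{\it Proof}. Write $t_i=(v_i\wedge v_{-1})\otimes v_{-i}$, so that $t_{-1}=0$. Then $f(h_1\otimes v_{-1})=t_1$ and $f(h_2\otimes v_{-1})=t_2+t_{-2}$. Also $m((h_1+h_2)\otimes v_{-1})=v_{-1}$, and
$$m^*(v_{-1})=t_1+t_2+t_{-2}+t_3+t_{-3}.$$
The sum is $t_3+t_{-3}$. \hfill$\square$

\subsection{The complex}

The Lie algebra $\fa\subset\Lie Sp_6$ acts on $S$. Define
\begin{align*}
\alpha&:S\otimes V\to S\otimes\fa\otimes V, &
\alpha(s\otimes w)&=\sum_{\{i,j\}\subset I}(v_i\wedge v_j)s\otimes(v_{-i}\wedge v_{-j})\otimes w,\\
\beta&:S\otimes\fa\otimes V\to S\otimes V, &
\beta(s\otimes a\otimes w)&=as\otimes w,
\end{align*}
where the sum is over two-element subsets. Both maps are $Sp_6$-linear. Indeed, the action map $\fa\otimes S\to S$ is equivariant, and the tensor formed from two dual bases of $\fa$ is invariant.

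We let $f$, $m$, $m^*$ and $P$ act as the identity on the first factor $S$, and set
$$\iota=P\alpha:S\otimes V\to S\otimes S,\qquad \pi=\beta|_{S\otimes S}:S\otimes S\to S\otimes V .$$

{\bf Proposition 2.2.1}. {\it One has $\pi\iota=0$.}

{\it Proof}. We have $\pi\iota=\beta f\alpha+(\beta m^*)(m\alpha)$. In the sums below, $i$ and $j$ run independently over $I$; recall that $v_i\wedge v_i=0$. The two terms in the definition of $f$ give
\begin{equation}\label{one}
\beta f\alpha(s\otimes w)=\sum_{i,j}(v_{-j}\wedge w)(v_i\wedge v_j)s\otimes v_{-i}.
\end{equation}
In the same way, using $\sum_j(v_{-j},w)v_j=w$,
$$m\alpha(s\otimes w)=\sum_{i,j}(v_{-j},w)\,(v_i\wedge v_j)s\otimes v_{-i}
=\sum_i(v_i\wedge w)s\otimes v_{-i}=\beta m^*(s\otimes w).$$
Applying this operator twice, we get
\begin{equation}\label{two}
(\beta m^*)(m\alpha)(s\otimes w)=\sum_{i,j}(v_i\wedge v_j)(v_{-j}\wedge w)s\otimes v_{-i}.
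\end{equation}
In characteristic $2$, the sum of (\ref{one}) and (\ref{two}) is $\sum_i c_is\otimes v_{-i}$, where $c_i=\sum_j[v_i\wedge v_j,\,v_{-j}\wedge w]$. By (\ref{br}),
\begin{align*}
c_i&=\sum_j\Big(v_i\wedge w+(v_i,v_{-j})\,v_j\wedge w+(v_j,w)\,v_i\wedge v_{-j}+(v_i,w)\,v_j\wedge v_{-j}\Big)\\
&=6\,v_i\wedge w+v_i\wedge w+v_i\wedge w+2(v_i,w)(h_1+h_2+h_3)\ =\ 0 .
\end{align*}
\hfill$\square$

{\bf Proposition 2.2.2}. {\it The map $\iota$ is injective and the map $\pi$ is surjective.}

{\it Proof}. By Propositions 1.2.2 and 2.1.1, the $N$-socle of $S\otimes V$ is simple and isomorphic to $\fn$. Consider the $Sp_6$-linear map
$$\sigma:\fn\to S\otimes V,\qquad \sigma(y)=\sum_{l\in I}P(y\otimes v_l)\otimes v_{-l}.$$
It suffices to show that $\iota\sigma\neq0$. For then $\sigma(\fn)$ is the socle, and $\ker\iota$ does not contain it.

We have
$$\iota\sigma(y)=\sum_{\{i,j\},\,l}(v_i\wedge v_j)P(y\otimes v_l)\ \otimes\ P((v_{-i}\wedge v_{-j})\otimes v_{-l}).$$
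Use the diagonal torus of $Sp_6$, for which $v_{\pm i}$ has weight $\pm\varepsilon_i$. The weight space of weight $2\varepsilon_1+\varepsilon_2$ in $\fa\otimes V$ is spanned by $s_+=(v_1\wedge v_2)\otimes v_1$, and $P(s_+)=s_+$. Project the second tensor factor onto this weight space. Only the term with $\{i,j\}=\{-1,-2\}$ and $l=-1$ survives. Since $v_{-1}\wedge v_{-2}$ kills $v_{-1}$, the coefficient of $s_+$ is
$$(v_{-1}\wedge v_{-2})P(y\otimes v_{-1})=P([v_{-1}\wedge v_{-2},\,y]\otimes v_{-1}).$$
For $y=v_1\wedge v_2\in\fn$, the bracket is $h_1+h_2$. The coefficient is then nonzero by Lemma 2.1.2. Hence $\iota$ is injective.

As $P$ is a self-adjoint projector, the invariant form on $\fa\otimes V$ is nondegenerate on $S$. Elements of $\fa$ act on $S$ by skew-adjoint operators, which in characteristic $2$ are self-adjoint. So $\beta$ is the adjoint of $\alpha$, and $\pi$ is the adjoint of $\iota$. Hence $\pi$ is surjective. \hfill$\square$

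\subsection{The lifting}

For a finite-dimensional $Sp_6$-module $M$, let $M_S$ be the sum of the $N$-submodules isomorphic to $S$. It is the image of the evaluation map $S\otimes\Hom_N(S,M)\to M$, so it is an $Sp_6$-submodule. It is a direct summand over $N$, because $S$ is injective over $N$. Put $\overline M=M/M_S$.

{\bf Proposition 2.3.1}. {\it The pair $(Sp_6,N)$ is liftable. The modules $Q(k)$, $Q(V)$, $Q(\fn)$, $\St$ are the restrictions of the $Sp_6$-modules}
$$\mathcal Q=\overline{\ker\pi/\operatorname{im}\iota},\qquad \overline{S\otimes\fn},\qquad S\otimes V,\qquad S .$$

{\it Proof}. The simple $N$-modules extend to the $Sp_6$-modules $k,V,\fn,S$. The last three assertions follow from Proposition 1.2.2.

By Proposition 2.2.1, $E=\ker\pi/\operatorname{im}\iota$ is an $Sp_6$-module. Over $N$, the module $S\otimes V\simeq Q(\fn)$ is both projective and injective. Proposition 2.2.2 therefore gives
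$$S\otimes S\simeq E\oplus Q(\fn)^{\oplus2}\qquad\text{over }N .$$
By Proposition 1.2.2 and the Krull--Schmidt theorem, $E|_N\simeq Q(k)\oplus\St^{\oplus16}$. Hence $\overline E|_N\simeq Q(k)$. \hfill$\square$

{\bf Theorem 2.3.2}. {\it Let $p=2$ and let $G$ be one of $H$, $Sp_6$, $Spin_7$. For every $r\geq1$, each projective indecomposable $G_r$-module extends to $G$.}

{\it Proof}. By Lemma 1.1.2 applied to $G_r\subset G_{r+1}$, it suffices to treat $r=1$. For $H$, restrict the modules of Proposition 2.3.1 and use $H_1=N$.

We next show that $(Spin_7,N')$ is liftable. The module $\Sigma\otimes\tau'^*S$ has dimension $2^9$. Its highest weight is $\rho$, because $S$ has highest weight $2\varepsilon_1+\varepsilon_2=\omega_1+\omega_2$ for $Sp_6$. So it is the Steinberg module of $Spin_7$, and it is projective over $N'$. Its restriction to $N'$ is $\Sigma^{\oplus64}$, so $\Sigma$ is projective over $N'$.

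The group $N'$ has order $2^7$ and simple modules $k$ and $\Sigma$. The injective hull of $k$ therefore has dimension $128-8\cdot8=64$. The module $\Sigma\otimes\Sigma^*$ is injective, contains $k$, and has dimension $64$. So it is this injective hull, and $(Spin_7,N')$ is liftable.

By (\ref{tower}), Lemma 1.1.2 now applies to $N\subset(Sp_6)_1$ and to $N'\subset(Spin_7)_1$. \hfill$\square$

For example, the projective cover of the trivial module for the first Frobenius kernel extends to $\mathcal Q$ for $H$, to $\mathcal Q\otimes\tau^*(\Sigma\otimes\Sigma^*)$ for $Sp_6$, and to $\Sigma\otimes\Sigma^*\otimes\tau'^*\mathcal Q$ for $Spin_7$.

{\bf Corollary 2.3.3}. {\it Conjecture (HV) holds for all $r$ if $G$ has rank at most $2$ and $p$ is arbitrary, or if $G$ has rank at most $3$ and $p=2$.}

{\it Proof}. Taking outer tensor products, we may assume that $G$ is almost simple. Types $A_1,A_2,A_3,B_2$, and type $G_2$ with $p\neq2$, satisfy Donkin's conjecture by \cite{I,III}, and hence (HV). The remaining cases are those of Theorem 2.3.2. \hfill$\square$

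\section{Consequences}

\subsection{Comparison with Donkin's conjecture}

{\bf Corollary 3.1.1}. {\it For $H$ and $Spin_7$ in characteristic $2$, (HV) is true and Donkin's tilting module conjecture is false. The $H$-module $\mathcal Q$ is not tilting.}

{\it Proof}. The first statement combines Theorem 2.3.2 with the counterexamples of \cite{CE,II}. The $H$-module $\mathcal Q$ is indecomposable. Over $H_1T$ it is the injective hull of $k$, so its highest weight is $2\rho$ \cite[II.11.6]{J2}. If it were tilting, it would be the indecomposable tilting module $T(2\rho)$. But $T(2\rho)$ is decomposable over $H_1$ by \cite{CE}. \hfill$\square$

\subsection{Descent of $\Dist(G)$-modules}

Now let $(G,p)$ be any pair satisfying (HV), for instance one from Corollary 2.3.3. The statements which follow are formal consequences of (HV). Write $D=\Dist(G)$, $D_r=\Dist(G_r)$ and $u=D_1$. Let $u^+$ be the augmentation ideal of $u$. The map $Fr$ identifies $D/Du^+$ with $D$, and $D_{r+1}/D_{r+1}u^+$ with $D_r$.

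Let $\mathcal P$ be a $G$-module which restricts to the sum of the projective indecomposable $u$-modules, each taken once. Then $A=\End_u(\mathcal P)^{\rm op}$ is the basic algebra of $u$. The group $G/G_1=G$ acts on $A$ by algebra automorphisms, so the smash products $A\#D$ and $A\#D_r$ are defined.

{\bf Proposition 3.2.1}. {\it The functor $M\mapsto\Hom_u(\mathcal P,M)$ gives equivalences}
$$D\text{-Mod}\ \simeq\ (A\#D)\text{-Mod},\qquad D_{r+1}\text{-Mod}\ \simeq\ (A\#D_r)\text{-Mod}.$$

{\it Proof}. The space $\Hom_u(\mathcal P,M)=(\mathcal P^*\otimes M)^u$ is a module over $D/Du^+=D$. Composition of maps is equivariant, so this space is a module over $A\#D$.

Conversely, let $Y$ be an $A\#D$-module. Let $D$ act on $A$ and $Y$ through $Fr$, and diagonally on tensor products. Then $\mathcal P\otimes_AY$ is the cokernel of a $D$-linear map $\mathcal P\otimes A\otimes Y\to\mathcal P\otimes Y$. So it is a $D$-module, on which $u$ acts through $\mathcal P$.

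The natural maps
$$\mathcal P\otimes_A\Hom_u(\mathcal P,M)\to M,\qquad Y\to\Hom_u(\mathcal P,\mathcal P\otimes_AY)$$
are equivariant. They are bijective because $\mathcal P$ is a projective generator for $u$. The same proof applies to $D_{r+1}$. \hfill$\square$

\subsection{A minimal splitting of Frobenius}

The splittings of \cite{Gr,GK1} send $1$ to the idempotent of $\Dist(T_1)$ attached to the trivial character. This idempotent is usually not primitive in $u$. Under (HV) it can be replaced by a primitive one.

{\bf Proposition 3.3.1}. {\it Let $e\in u$ be a primitive idempotent of augmentation $1$. There is a non-unital algebra homomorphism $\varphi:D\to D$ such that}
$$Fr\circ\varphi=\mathrm{id},\qquad\varphi(1)=e,\qquad\varphi(D_r)\subset D_{r+1}\quad\text{for all }r .$$

{\it Proof}. The module $ue$ is the projective cover of $k$. Extend it to $G$. As in 3.2, the space $eM=\Hom_u(ue,M)$ then carries an action of $D/Du^+=D$, natural in the $D$-module $M$. The functor $M\mapsto eM$ is represented by $De$, so its algebra of natural endomorphisms is $eDe$, acting by left multiplication. We obtain a homomorphism $\varphi:D\to eDe$ with $\varphi(1)=e$. The action of $D_r$ is already defined, and natural, on $D_{r+1}$-modules. Hence $\varphi(D_r)\subset eD_{r+1}e$.

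Finally take $M=D$, with $D$ acting through $Fr$. Then $eM=M$ and $\Hom_u(ue,M)=\Hom_u(ue,k)\otimes M$. The $G$-module $\Hom_u(ue,k)$ is one-dimensional, hence trivial. So $d\in D$ acts on this space by left multiplication by $d$. By the definition of $\varphi$, it also acts by left multiplication by $Fr(\varphi(d))$. Thus $Fr(\varphi(d))=d$. \hfill$\square$

{\bf Remark 3.3.2}. Proposition 2.2.1 uses characteristic $2$ in an essential way. The construction does not decide (HV) for the other counterexamples to Donkin's conjecture in \cite{II}, such as $Sp_6$ with $p=3$ or $Spin_8$ with $p=2$.

\end{document}
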